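\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Err}{Err}

\title{A Local Central Limit Theorem for Cliques of Every Order in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_r$ be the number of $r$-cliques in $G_{n,p}$. For fixed $r$, a local central limit theorem (LCLT) for $X_r$ was proved by Berkowitz for constant $p$, and by Cohen Antonir, Hoshen and Zhukovskii down to the appearance threshold.

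We remove the assumption that $r$ is fixed. For arbitrary $r=r(n)\ge3$ and $p=p(n)\le1/2$, the variable $X_r$ satisfies an LCLT if and only if its mean tends to infinity. In $G_{n,1/2}$ this reaches the clique number, and gives the asymptotics of point probabilities as small as $2^{-\Theta(\log^2n)}$. We also prove an LCLT for the total number of independent sets of $G_{n,1/2}$. The main tool is a decoupling inequality that uses non-adjacent vertices in place of the Cauchy--Schwarz inequality, and can be iterated $\log n$ times with essentially no loss.
\end{abstract}

\maketitle

\section{Introduction}

As usual, $G_{n,p}$ denotes the random graph on $[n]=\{1,\dots,n\}$ in which every pair is an edge with probability $p$, independently. We study the number $X_r$ of $r$-vertex cliques in $G_{n,p}$, and write $\mu_r=\binom nrp^{\binom r2}$ for its mean and $\sigma_r^2$ for its variance. Two ranges of $r$ are classical. For fixed $r$, the variable $X_r$ is the basic example of a subgraph count, and Ruci\'nski \cite{Ruc} showed that it is asymptotically normal whenever $\mu_r\to\infty$ and $n^2(1-p)\to\infty$. For $r$ of order $\log n$, it governs the clique number, which in $G_{n,1/2}$ is $(2+o(1))\log_2n$ with high probability \cite{BE}.

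A \emph{local central limit theorem} (LCLT) estimates the probability of each single value. With $\cN(x)=e^{-x^2/2}/\sqrt{2\pi}$, it asserts that
\[
\Err(X_r):=\sup_{x\in\mathbb Z}\left|\sigma_r\Pr(X_r=x)-\cN\left(\frac{x-\mu_r}{\sigma_r}\right)\right|
\]
tends to zero. Gilmer and Kopparty \cite{GK} proved this for triangles and constant $p$. They conjectured the analogous statement for every fixed connected graph above its appearance threshold. Berkowitz \cite{Ber} treated fixed $r$ and constant $p$. Recently, Cohen Antonir, Hoshen and Zhukovskii \cite[Theorem 1.1]{CHZ} proved that $\Err(X_r)\to0$ for every fixed $r\ge3$ and all $n^{-2/(r-1)}\ll p\le1/2$.

In these results $X_r$ is a polynomial of bounded degree in the edges, and $\sigma_r$ is polynomial in $n$. Both facts fail when $r$ grows. Our main theorem is uniform in $r$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c,C>0$ such that the following holds. If $n\ge r\ge3$, $n^{-c}\le p\le1/2$ and $\mu_r\ge1$, then
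\[
\Err(X_r)\le C\left(\mu_r^{-1/2+\eps}+n^{-1+\eps}\right).
\]
\end{theorem}

If $r\ge2/c+1$, then the condition $p\ge n^{-c}$ follows from $\mu_r\ge1$. The remaining cases therefore have bounded $r$ and are covered by \cite{CHZ}. This gives a complete answer for $p\le1/2$.

\begin{corollary}\label{cor:iff}
Let $3\le r=r(n)\le n$ and $0<p=p(n)\le1/2$ be arbitrary. Then $\Err(X_r)\to0$ if and only if $\mu_r\to\infty$.
\end{corollary}

The method also applies to cliques of all orders counted together, with $\Err$ defined in the same way.

\begin{theorem}\label{thm:total}
Let $X$ be the total number of cliques, or equivalently of independent sets, in $G_{n,1/2}$. Then $\Err(X)=O(n^{-1+\eps})$ for every $\eps>0$.
\end{theorem}

\begin{remark}
For constant $p\le1/2$ and $\mu_r\ge n^2$, the error in Theorem \ref{thm:main} is $n^{-1+o(1)}$, which matches the bound of \cite{CHZ} for fixed $r$. Theorems \ref{thm:main} and \ref{thm:total} do not rely on \cite{CHZ}. We do not treat $p>1/2$, and our decoupling is specific to cliques.
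\end{remark}

The other local limit theorems for subgraph counts in $G_{n,p}$ that we know of also concern fixed graphs. Triangles in sparse random graphs were treated by R\"ollin and Ross \cite{RR} and by Ara\'ujo and Mattos \cite{AM}. For constant $p$, Sah and Sawhney \cite{SS} treated every connected graph, and Sah, Sawhney and Zhu \cite{SSZ} treated joint distributions.

Two weaker questions have their own literature, again for fixed graphs. The first is \emph{anti-concentration}, studied by Fox, Kwan and Sauermann \cite{FKS}. Corollary \ref{cor:iff} shows that $\max_x\Pr(X_r=x)=(1+o(1))/(\sqrt{2\pi}\sigma_r)$ whenever $\mu_r\to\infty$ and $p\le 1/2$. For $p=1/2$ and $r=\lfloor\log_2n\rfloor$, this is $2^{-(1/2+o(1))(\log_2n)^2}$. The second is \emph{equidistribution modulo $q$}, studied in \cite{LMP,KK,DKR}. For the same $p$ and $r$, we are not aware of an earlier proof even that $X_r$ is odd with probability $1/2+o(1)$.

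\subsection*{Proof strategy for Theorem \ref{thm:main}}
Like the works \cite{GK,Ber,SS,AM,CHZ}, we use Fourier inversion. The main contribution is the following bound.

\begin{lemma}\label{lem:key}
For all $\gamma_0,K>0$ there is $c>0$ such that the following holds for large $n$. If $r\ge3$, $n^{-c}\le p\le1/2$, $\mu_r\ge1$ and $n^{\gamma_0}\le t\le\pi\sigma_r$, then
\[
\left|\E e^{itX_r/\sigma_r}\right|\le t^{-K}.
\]
\end{lemma}

Taking $t=2\pi j\sigma_r/q$ for $1\le j\le q/2$ shows that $X_r$ is equidistributed modulo every integer $q\le\sigma_rn^{-\gamma_0}$, with relative error smaller than any prescribed power of $n$.

Earlier bounds of this kind apply the Cauchy--Schwarz inequality repeatedly. After $j$ applications, one controls only the $2^j$-th power of the characteristic function. The same loss occurs in the estimate of Babai, Nisan and Szegedy \cite{BNS}, on which \cite{KK} builds. For $r\approx\log_2n$, the highest frequencies call for about $\log_2n$ such steps, and the bound being sought is then $\exp(-\Theta(\log^2n))$. We replace these steps by ones that lose almost nothing.

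\subsection*{Organisation of the paper}
Section \ref{sec:overview} outlines the argument and Section \ref{sec:prelim} lists the tools. Section \ref{sec:dec} develops the new decoupling, and Section \ref{sec:typ} bounds moments of clique counts. Section \ref{sec:derive} deduces Theorem \ref{thm:main} and Corollary \ref{cor:iff} from Lemma \ref{lem:key}, which is proved in Sections \ref{sec:terminal} and \ref{sec:key}. Section \ref{sec:total} proves Theorem \ref{thm:total}.

\section{Proof overview}\label{sec:overview}

\subsection{The reduction}
When $\mu_r<n^{1/4}$, Poisson approximation is accurate enough to give Theorem \ref{thm:main}. Otherwise we follow \cite{AM,CHZ} and treat the lowest frequencies by Stein's method. What remains is Lemma \ref{lem:key}. Write $\theta=t/\sigma_r$, and let $X_k(U)$ be the number of $k$-cliques inside a vertex set $U$.

\subsection{Decoupling without loss}
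Condition on two vertices $w,w'$ being non-adjacent. No clique contains both. Hence, given the graph on the other vertices, the numbers of $r$-cliques through $w$ and through $w'$ are independent and identically distributed. If $\phi$ is their conditional characteristic function, then
\[
|\E e^{i\theta X_r}|\le\E|\phi|^2=\E e^{i\theta(X_{r-1}(U_2)-X_{r-1}(U_1))},
\]
where $U_1,U_2$ are independent random sets of density $p$. The right-hand side is what Cauchy--Schwarz would give, but the left-hand side is not squared. The vertices of $U_2\setminus U_1$ affect only $X_{r-1}(U_2)$, so we may choose the next pair among them and repeat. Each step passes from $k$-cliques on $N$ vertices to $(k-1)$-cliques on about $Np$ vertices.

\subsection{Stopping the descent}
Each step divides the expected count by roughly $N$. The resulting hierarchy of scales is also the theme of \cite{FKS}. We stop at the scale that matches $\theta$. There we reveal all pairs outside a small vertex set, and obtain a polynomial whose significant terms involve at most three vertices. At this point the methods of \cite{GK,Ber} apply, with at most one use of Cauchy--Schwarz.

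\subsection{Amplification}
A long descent gives only a weak bound. When $r\approx\log_{1/p}n$, it may even end in a graph of bounded size. We therefore keep all the sets produced by the first few steps. They form a branching tree whose leaves overlap little, so the weak bounds at the leaves multiply.

\section{Preliminaries}\label{sec:prelim}
Throughout, $0<p\le1/2$ and $G\sim G_{n,p}$, and $x_f$ is the indicator that the pair $f$ is an edge. We identify a clique with its vertex set, and put $X_0(U)=1$. A \emph{$p$-random subset} keeps each element independently with probability $p$. We write $A\times B$ for the set of pairs joining $A$ to $B$, and
\[
\lambda(N,k)=\binom Nkp^{\binom k2},\qquad y^+=\max\{y,1\},\qquad\|Y\|_L=(\E|Y|^L)^{1/L}.
\]
The distance from $w$ to $2\pi\mathbb Z$ is $\langle w\rangle$. Logarithms are natural unless a base is shown.

\subsection{Characteristic functions}
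If $x$ is Bernoulli$(p)$, then $|\E e^{iwx}|^2=1-2p(1-p)(1-\cos w)$, and so
\begin{equation}\label{eq:bern}
|\E e^{iwx}|\le\exp(-p\langle w\rangle^2/10).
\end{equation}
The next lemma is a form of an argument of Berkowitz \cite{Ber}.

\begin{lemma}\label{lem:taylor}
Let $(x_f)$ be finitely many independent Bernoulli$(p)$ variables and let $\cE$ be a set of indices. Let $w_0$ and $(w_f)_{f\in\cE}$ be real functions of the variables outside $\cE$. Let $R$ be a sum of real functions, each depending on at most $j$ variables, whose sup-norms add up to at most $B$, where $B\ge1$. Then, for even $L$,
\[
\Big|\E e^{i(w_0+\sum_{f\in\cE}w_fx_f+R)}\Big|\le\E R^L+3(Be^j)^L\,\E\exp\Big(-\frac p{10}\sum_{f\in\cE}\langle w_f\rangle^2\Big).
\]
\end{lemma}
\begin{proof}
Replace $e^{iR}$ by $\sum_{l<L}(iR)^l/l!$, at a cost of at most $\E R^L$, and expand the powers. Each resulting product involves at most $jL$ variables. Condition on these and on the variables outside $\cE$, and apply \eqref{eq:bern} to the others. This omits at most $jL$ of the factors $\exp(-p\langle w_f\rangle^2/10)$, and each of them is at least $e^{-1}$.
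\end{proof}

\subsection{Standard inequalities}
Besides the Chernoff and Harris inequalities, we use the following.

\begin{theorem}[Janson's inequality, {\cite[Theorem 2.14]{JLR}}]\label{thm:janson}
Let $Z$ count the indices $j$ with $\Gamma_j\subseteq G$, where the $\Gamma_j$ are sets of pairs. Let $\bar\Delta=\sum\Pr(\Gamma_j\cup\Gamma_{j'}\subseteq G)$, summed over ordered pairs with $j=j'$ or $\Gamma_j\cap\Gamma_{j'}\ne\varnothing$. Then $\Pr(Z\le\E Z/2)\le\exp(-(\E Z)^2/(8\bar\Delta))$.
\end{theorem}

\begin{theorem}[Hypercontractivity, {\cite[Theorem 10.21]{OD}}]\label{thm:hyper}
If $R$ is a polynomial of degree at most $j$ in independent Bernoulli$(p)$ variables and $L\ge2$, then $\|R\|_L\le(L/p)^{j/2}\|R\|_2$.
\end{theorem}

\begin{theorem}[Finner's inequality \cite{Fin}]\label{thm:finner}
Let $F_1,\dots,F_M$ be non-negative functions of independent variables, and let $z\ge1$. If each variable affects at most $z$ of the functions, then $\E\prod_jF_j\le\prod_j(\E F_j^z)^{1/z}$.
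\end{theorem}

\begin{theorem}[Barbour, Karo\'nski and Ruci\'nski \cite{BKR}]\label{thm:bkr}
Let $(\xi_j)$ be centred variables with a dependency graph whose closed neighbourhoods are $N_j$. If $W=\sum_j\xi_j$ has variance $1$, then
\[
|\E e^{itW}-e^{-t^2/2}|\le C(1+|t|)\sum_j\sum_{j'\in N_j}\sum_{j''\in N_j\cup N_{j'}}\big(\E|\xi_j\xi_{j'}\xi_{j''}|+\E|\xi_j\xi_{j'}|\,\E|\xi_{j''}|\big),
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Poisson approximation, {\cite[Chapter 2]{BHJ}}]\label{thm:poisson}
Let $X=\sum_jI_j$ be a sum of indicators of increasing events in $G$, with mean $\mu$ and variance $\sigma^2$. The total variation distance between $X$ and $\mathrm{Po}(\mu)$ is at most $(\sigma^2-\mu+2\sum_j(\E I_j)^2)/\mu$.
\end{theorem}

\section{The decoupling}\label{sec:dec}
Fix $\theta\in(0,\pi]$. For $P\subseteq U\subseteq[n]$, define
\[
\Phi_k(U,P)=\E\big[e^{i\theta X_k(U)}\bigm|G[U\setminus P]\big],\qquad\beta_k(U,P)=\E|\Phi_k(U,P)|.
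\]
In particular, $\beta_r([n],[n])=|\E e^{i\theta X_r}|$. One should think of $P$ as the vertices of $U$ on which nothing else depends. Call a family of pairs $P_v\subseteq U_v$ \emph{separated} if $P_v\cap U_{v'}=\varnothing$ for all $v\ne v'$.

\begin{observation}\label{obs:sep}
Let $(U_v,P_v)_v$ be separated, and let $\cF$ be generated by the pairs that avoid every $P_v$. If each $\Theta_v$ is a function of $G[U_v]$, then $\E[\prod_v\Theta_v\mid\cF]=\prod_v\E[\Theta_v\mid G[U_v\setminus P_v]]$.
\end{observation}

Indeed, each $G[U_v\setminus P_v]$ is $\cF$-measurable, and a pair that meets $P_v$ lies inside no other $U_{v'}$.

Searching for a non-adjacent pair would bias the rest of the graph. We avoid this by averaging over many candidates.

\begin{lemma}\label{lem:twin}
Let $k\ge1$ and $P\subseteq U$, where $N=|U|$ is large, $|P|\ge N^{0.99}$ and $p\ge N^{-0.01}$. Let $m\ge2$ be even with $\binom m2p\le1/2$. Fix $q=\lceil N^{0.9}\rceil$ disjoint $m$-sets $W_1,\dots,W_q\subseteq P$. Independently of $G$, choose $j\in[q]$ uniformly, and let $U_1,\dots,U_m$ be independent $p$-random subsets of $U\setminus W_j$. Then
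\[
\Psi:=\E\Big[\prod_{s=1}^me^{(-1)^si\theta X_{k-1}(U_s)}\Bigm|G[U\setminus P]\Big]
\]
lies in $[0,1]$. Moreover, with $y=N^{-1/5}$ and $\zeta=e^{-N^{2/5}}$,
\begin{equation}\label{eq:twin}
|\Phi_k(U,P)|\le(1+y)\Psi+\zeta\qquad\text{and}\qquad1-|\Phi_k(U,P)|\ge(1-y)(1-\Psi)-\zeta.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cF$ be generated by $G[U\setminus P]$. Let $\phi_j$ be the average of $e^{i\theta X_{k-1}(U')}$ over a $p$-random subset $U'$ of $U\setminus W_j$; this is a function of $G[U\setminus W_j]$. As $m$ is even,
\[
\Psi=\frac1q\sum_j\E\big[|\phi_j|^m\bigm|\cF\big]\in[0,1].
\]
Let $\xi_j$ be the indicator that $W_j$ is an independent set, and put $\alpha=\E\xi_j\ge1/2$ and $S_j=\sum_{j'\ne j}\xi_{j'}$. When $\xi_j=1$, we have
\begin{equation}\label{eq:identity}
X_k(U)=X_k(U\setminus W_j)+\sum_{w\in W_j}X_{k-1}(N_G(w)\cap U).
\end{equation}
Consequently,
\[
\E\big[\xi_je^{i\theta X_k(U)}\bigm|G[U\setminus W_j]\big]=\alpha\,e^{i\theta X_k(U\setminus W_j)}\phi_j^m.
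\]
The sum $\sum_j\xi_j/(1+S_j)$ equals $1$ unless every $\xi_j$ vanishes, and $S_j$ is a function of $G[U\setminus W_j]$. Putting $\rho_j=q\alpha/(1+S_j)$, we obtain
\begin{equation}\label{eq:tilt}
|\Phi_k(U,P)|\le\frac1q\sum_j\E\big[\rho_j|\phi_j|^m\bigm|\cF\big]+(1-\alpha)^q,\qquad\frac1q\sum_j\E\rho_j+(1-\alpha)^q=1.
\end{equation}
Each $\rho_j$ is independent of $\cF$ and at most $q$. By the Chernoff bound, $\Pr(|\rho_j-1|>y)\le e^{-\Omega(\sqrt N)}$. This gives the first inequality in \eqref{eq:twin}. For the second, \eqref{eq:tilt} yields $1-|\Phi_k(U,P)|\ge\frac1q\sum_j\E[\rho_j(1-|\phi_j|^m)\mid\cF]$, and the same tail bound applies.
\end{proof}

We use the lemma in two ways. First take $m=2$, and put $U'=U_2$ and $P'=U_2\setminus U_1$. Conditioning on these sets and on the pairs that avoid $P'$ fixes $X_{k-1}(U_1)$. Hence $\E\Psi\le\E\beta'$, where $\beta'=\beta_{k-1}(U',P')$, and
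\begin{equation}\label{eq:step}
\beta_k(U,P)\le2\,\E\beta'+\zeta,\qquad1-\beta_k(U,P)\ge(1-y)\,\E(1-\beta')-\zeta.
\end{equation}
The second use keeps all the sets $U_s$.

\begin{lemma}\label{lem:branch}
Let $n$ be large, and let $1\le b\le r$ satisfy $p^{-b}\le n^{1/400}$. Suppose that $\beta_{r-b}(U,P)\le1-\eta$ whenever $|U|=(1\pm n^{-1/10})np^b$ and $|P|\ge np^{3b}$. Then, with $z=p^{-b/8}$,
\[
|\E e^{i\theta X_r}|\le2e^{-\eta z}+2n^22^{-z}+e^{-n^{1/4}}.
\]
\end{lemma}
\begin{proof}
Let $m$ be the least even integer with $m\ge p^{-1/4}$. Then $\binom m2p\le1/2$ and $m\le1/p$, so $M=m^b$ satisfies $z^2\le M\le n^{1/400}$.

We build a random tree of depth $b$, independently of $G$, with root $([n],[n])$. A node $(U,P)$ at depth $j$ is \emph{regular} if $|U|=(1\pm n^{-1/6})^jnp^j$ and $|P|\ge np^{3j}$. Irregular nodes have no children. A regular node has the $m$ children $(U_s,P_s)$, where the $U_s$ are chosen as in Lemma \ref{lem:twin}, independently for different nodes, and
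\[
P_s=(P\cap U_s)\setminus\bigcup_{s'\ne s}U_{s'}.
\]
The nodes at each depth form a separated family. Since $(1-p)^{m-1}\ge1/2$, the Chernoff bound shows that each child is regular with probability at least $1-e^{-\sqrt n}$.

Consider a regular node $v=(U,P)$ at depth $j$, and put $k=r-j$. Observation \ref{obs:sep}, applied to the children of $v$, gives
\[
\Psi_v\le\E\Big[\prod_{s=1}^m|\Phi_{k-1}(U_s,P_s)|\Bigm|G[U\setminus P]\Big].
\]
Applied to the nodes at depth $j$, it then shows that $\E\prod_v\Psi_v$ is at most the expected product of $|\Phi_{k-1}|$ over all their children.

Let $\Pi_j$ be the expectation of $\prod_v|\Phi_{r-j}(U_v,P_v)|$, the product being over depth $j$, restricted to the event that all nodes up to that depth are regular. By \eqref{eq:twin} and the above,
\[
\Pi_j\le(1+n^{-1/6})^M\big(\Pi_{j+1}+e^{-n^{1/3}}\big).
\]
Thus $|\E e^{i\theta X_r}|=\Pi_0\le2\Pi_b+e^{-n^{1/4}}$.

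Let $\nu_j$ be the number of nodes at depth $j$ whose set $U$ contains a given pair. This sequence is dominated by a Galton--Watson process with offspring distribution $\mathrm{Bin}(m,p^2)$. As $(1+p^2)^m\le e^{1/2}<2$, induction gives $\E2^{\nu_j}\le2$. So, with probability at least $1-n^22^{-z}$, no pair lies in more than $z$ leaves. For such a tree with all nodes regular, Theorem \ref{thm:finner} and $|\Phi|^z\le|\Phi|$ bound the expected product over the leaves by $(1-\eta)^{M/z}\le e^{-\eta z}$.
\end{proof}

\section{Typical properties of random graphs}\label{sec:typ}
Fix a set $U$ whose size $N$ exceeds a large absolute constant, and fix $3\le k\le N$. Put $\lambda=\lambda(N,k)$ and $Q=p^{-1}\log N$. For $0\le s\le k$, let
\[
\lambda_s=\binom{N-s}{k-s}p^{\binom k2-\binom s2}
\]
be the expected number of $k$-cliques in $U$ that extend a given $s$-clique.

\begin{claim}\label{cl:ext}
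For $s'\le s$ we have $\lambda_s\le\max\{\lambda_{s'},e^{2k}\}$. If $\lambda\ge1$, then the following also hold.
\begin{enumerate}[label=(\alph*)]
\item $p^{-(k-1)/2}\le N$, $k\le4\log N$, and $\lambda N^{-s}\le\lambda_s\le k^sp^{-s^2}\lambda N^{-s}$.
\item If $\lambda\le N^{k/20}$, then $p^{(k-1)/2}\le kN^{-19/20}$ and $\binom ks\lambda_s\le\lambda N^{-s/3}+N^{-(k-s)/3}$.
\item If $\lambda\le N^{3/2}$ and $p\ge N^{-1/1000}$, then $\Sigma:=\sum_{s=2}^{k-1}\binom ks\lambda_s\le N^{-1/4}$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $\lambda_{j+1}/\lambda_j=(k-j)/((N-j)p^j)$. If $Np^s\ge2k$, this ratio is at most $1$ for all $j<s$. Otherwise $\lambda_s\le(Np^s)^{k-s}/(k-s)!\le e^{2k}$. Part (a) follows from the same ratio and from $1\le\lambda\le N^kp^{\binom k2}$.

The first bound in (b) follows from $\lambda\ge(N/k)^kp^{\binom k2}$. For $s\le k/2$, we have
\[
\tbinom ks\lambda_s\le\lambda\big(k^2p^{-(s-1)/2}/N\big)^s\le\lambda\big(k^2N^{-1/2}\big)^s.
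\]
For $s>k/2$, we have
\[
\tbinom ks\lambda_s\le\big(kNp^{(k+s-1)/2}\big)^{k-s}\le\big(kN(kN^{-19/20})^{3/2}\big)^{k-s}.
\]
Both bounds suffice.

In (c) we must have $k\ge30$, since otherwise $\lambda\ge(N/k)^kp^{\binom k2}>N^2$. Use (b) for $s\ge10$. For $2\le s\le9$, part (a) gives $\binom ks\lambda_s\le k^{18}p^{-81}N^{-1/2}$.
\end{proof}

Let $A\subseteq U$ have size $a\ge0$, and let $G^A$ be $G[U]$ with all pairs inside $A$ added. For $T\subseteq U$ and $j\ge0$, let $Z_{T,j}$ be the number of $k$-cliques of $G^A$ that contain $T$ and exactly $j$ vertices of $A\setminus T$. Put
\[
B_{T,j}=\big(a^j\lambda N^{-|T|-j}\big)^+.
\]
We bound moments by adding one clique at a time, as in \cite{JOR}. Near the clique number, the direct form of that argument loses a polynomial factor. We recover it by treating intersections of intermediate size separately.

\begin{lemma}\label{lem:moment}
There is an absolute constant $C\ge1$ such that, if $\lambda\ge1$, then $\|Z_{T,j}\|_L\le Q^{CL^6}B_{T,j}$ for every positive integer $L\ge|T|+j$.
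\end{lemma}
\begin{proof}
Put $s_0=|T|+j$, $s_1=1300L^3$ and $s_2=120L^2$. Expand $\E Z_{T,j}^L$ as a sum over tuples $(H_1,\dots,H_L)$ of $k$-sets, and reveal the sets in order. Suppose that the earlier sets are cliques of $G^A$, with union $W$. Classify the next set $H$ by $s=|H\cap(W\cup A\cup T)|$. The pairs of $H$ with an endpoint outside $W\cup A\cup T$ are still random. Hence the conditional expected number of choices of $H$ with a given $s$ is at most
\begin{equation}\label{eq:onestep}
a^j\binom{|W|}{s-s_0}\lambda_s,\qquad\text{where }|W|\le kL.
\end{equation}
By Claim \ref{cl:ext}(a), the terms with $s\le s_1$ sum to at most $Q^{O(L^6)}B_{T,j}$.

We have $\sum_{l\le k}\binom{kL}l\le(eL)^k\le N^{4L}$ and $e^{2k}\le N^8$. So the terms with $s>s_1$ sum to at most $a^jN^{4L}\max\{\lambda_{s_1},N^8\}$. This is at most $Q^{O(L^6)}B_{T,j}$ if $\lambda\ge N^{13L}$.

We may therefore assume that $\lambda<N^{13L}$ and $k>s_1$. Then Claim \ref{cl:ext}(b) applies, and the sum of \eqref{eq:onestep} over all $s$ is at most $N^{18L}$. Call two sets \emph{entangled} if their intersection has size strictly between $s_2$ and $k-s_2$. If $H_1,H_2$ are entangled, then at the second step $|W|=k$ and $s_2<s<k-s_2+L$. Since $\binom k{s-s_0}\le k^L\binom ks$, that step contributes at most
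\[
N^{2L}\cdot2k\lambda N^{-(s_2-L)/3}\le N^{-22L^2}.
\]
By symmetry, the tuples with an entangled pair contribute at most $L^2N^{18L(L-1)}N^{-22L^2}\le1$.

In the other tuples there are two possibilities at each step. The first is that $H$ meets every earlier set in at most $s_2$ vertices. Then $s\le s_2L+L\le s_1$, a case already bounded.

The second is that $H$ shares at least $k-s_2$ vertices with an earlier set. Then there are at most $L(k+1)^{s_2}(kL+1)^{s_2}$ choices for $H\cap W$. Each of the at most $s_2$ vertices of $H\setminus W$ must be joined to the vertices of $(H\cap W)\setminus A$, of which there are at least $k-s_2-L\ge0.9k$. As $Np^{0.9k}\le1$ by Claim \ref{cl:ext}(b), this case contributes at most $Q^{O(L^3)}$.

Altogether, $\E Z_{T,j}^L\le1+(Q^{O(L^6)}B_{T,j})^L$.
\end{proof}

\section{Derivation of Theorem \ref{thm:main} from Lemma \ref{lem:key}}\label{sec:derive}
Write $X,\mu,\sigma$ for $X_r,\mu_r,\sigma_r$. Put $X^*=(X-\mu)/\sigma$ and $h=\mu/n^2$.

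\begin{lemma}\label{lem:low}
For every $\delta>0$ there is $c>0$ such that, if $n$ is large, $p\ge n^{-c}$ and $\mu\ge1$, then
\[
n^{-\delta}\mu h^+\le\sigma^2\le n^\delta\mu h^+\quad\text{and}\quad|\E e^{itX^*}-e^{-t^2/2}|\le(1+|t|)\,n^\delta(\mu^{-1/2}+n^{-1}).
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be the largest number of $r$-cliques of $G$ that contain one pair, and let $\delta'=\delta/20$. Apply Lemma \ref{lem:moment} with $A=\varnothing$ and a large constant $L$, and use $\|\Delta\|_4\le n^{2/L}\max_f\|Z_{f,0}\|_L$. For small $c$, we get $\|X\|_2\le n^{\delta'}\mu$ and $\|\Delta\|_4\le n^{\delta'}h^+$.

A clique of $G$ shares an edge with at most $r^2\Delta$ cliques, so $\sigma^2\le r^2\,\E[X\Delta]$. In the other direction, the clique indicators are positively correlated, so $\sigma^2\ge\mu/2$. Projecting onto the variables $x_f$ gives $\sigma^2\ge\binom n2p(1-p)\lambda_2^2\ge p\mu h/5$. This proves the first assertion, even with $3\delta'$ in place of $\delta$.

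Apply Theorem \ref{thm:bkr} to the centred clique indicators divided by $\sigma$. Two of them are adjacent if the cliques share an edge. By the Harris inequality, each summand is at most $16\sigma^{-3}$ times the probability that all three cliques are present. The triple sum is thus at most
\[
32r^4\sigma^{-3}\,\E[X\Delta^2]\le n^{10\delta'}(h^+/\mu)^{1/2}\le n^{10\delta'}(\mu^{-1/2}+n^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps<1$ and that $n$ is large. Suppose first that $\mu\ge n^{1/4}$, and put $\gamma_0=\eps/20$. By Fourier inversion,
\[
\Err(X)\le\int_{-n^{\gamma_0}}^{n^{\gamma_0}}|\E e^{itX^*}-e^{-t^2/2}|\,dt+2\int_{n^{\gamma_0}}^{\pi\sigma}|\E e^{itX^*}|\,dt+2\int_{n^{\gamma_0}}^\infty e^{-t^2/2}\,dt.
\]
Use Lemma \ref{lem:low} with $\delta=\gamma_0$ and Lemma \ref{lem:key} with $K=1+1/\gamma_0$. The right-hand side is $O(n^{3\gamma_0}(\mu^{-1/2}+n^{-1}))$, and $n^{3\gamma_0}\le\min\{\mu^\eps,n^\eps\}$.

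Now suppose that $\mu<n^{1/4}$. Then $p^{\binom r2}\le n^{-1/4}$ and $\mu(1-p^{\binom r2})\le\sigma^2\le\mu(1+\Sigma)$. By Claim \ref{cl:ext}(c), $\sigma^2=\mu(1+O(n^{-1/4}))$. By Theorem \ref{thm:poisson}, $X$ is within $O(n^{-1/4})$ of $\mathrm{Po}(\mu)$ in total variation. Stirling's formula gives $\Err(\mathrm{Po}(\mu))=O(\mu^{-1/2})$. Hence $\Err(X)=O(\mu^{-1/2}+\mu^{1/2}n^{-1/4})=O(\mu^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Suppose that $\mu\to\infty$, and take $c$ from Theorem \ref{thm:main} with $\eps=1/4$. Every subsequence has a further subsequence on which either $p\ge n^{-c}$ or $r$ is constant. Theorem \ref{thm:main} covers the first case, and the theorem of \cite{CHZ} quoted in the introduction covers the second.

Conversely, let $\mu$ be bounded along a subsequence, and recall that $\sigma^2\ge\mu/2$. If $\sigma$ is bounded away from zero, the value $x=-1$ shows that $\Err(X)\not\to0$. If $\sigma\to0$ along a further subsequence, then $\mu/\sigma\to0$ there, and the value $x=0$ shows the same.
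\end{proof}

\section{Terminal frequencies}\label{sec:terminal}
In this section and the next, fix $0<\gamma\le1/200$. The meaning of `large' may depend on $\gamma$, but not on $p$, $k$ or $\theta\in(0,\pi]$. For a triple $(U,P,k)$ with $P\subseteq U$, write
\[
N=|U|,\qquad\lambda=\lambda(N,k),\qquad h=\lambda/N^2,\qquad Q=p^{-1}\log N.
\]

\begin{definition}\label{def:adm}
The triple is \emph{admissible} if $k\ge2$, $|P|\ge N^{1-\gamma/4}$ and $\theta^2\lambda h^+\ge N^{2\gamma}$. It is \emph{terminal} if one of the following holds:
\begin{enumerate}[label=(T\arabic*),start=0]
\item $k=2$;
\item $\theta h^+\le N^{-0.01}$;
\item $h\ge N^{0.9}$ and $N^{-0.01}\le\theta h\le N^{0.01}$;
\item $h\le N^{-1/2}$ and $\theta\ge N^{-0.01}$.
\end{enumerate}
\end{definition}

An admissible triple with large $N$ has $\lambda\ge1$.

\begin{lemma}\label{lem:terminal}
There is $C_0=C_0(\gamma)$ such that the following holds. Let $(U,P,k)$ be admissible and terminal with $N\ge3$, and let $D$ be a positive integer with $Q^{C_0D^6}\le N$. Then $\beta_k(U,P)\le N^{-D}$.
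\end{lemma}

The rest of this section proves the lemma. Set
\[
\kappa=\gamma/10,\qquad\delta=\gamma/1000,\qquad d=\lceil2(D+4)/\gamma\rceil,\qquad L=2\lceil(2d+D)/\delta\rceil.
\]
Since $L=O_\gamma(D)$, we may choose $C_0$ so that $N$ is large and $Q^{CL^6}\le N^{\delta/2}$, with $C$ as in Lemma \ref{lem:moment}. In particular $L^6\le\log N$, and factors such as $k$, $1/p$, $2^{d^2}$ and $(L/p)^{d^2}$ are at most $N^{\delta/2}$.

In case (T0), applying \eqref{eq:bern} to the pairs inside $P$ gives $\beta_2(U,P)\le\exp(-p\theta^2\binom{|P|}2/10)\le e^{-N^\gamma}$. From now on, assume that $k\ge3$.

\subsection{Reduction to a small vertex set}
In cases (T1) and (T3), let $\ell=2$ and let $a$ be the least multiple of $6$ with $\theta^2a^2hh^+\ge N^\kappa$. In case (T2), let $\ell=3$ and let $a$ be the least multiple of $6$ exceeding $N^{0.7}$. Put $\Lambda=a^\ell\lambda N^{-\ell}$. The definitions and admissibility give
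\begin{equation}\label{eq:a}
N^{0.01}\le a\le N^{1-0.9\gamma},\qquad\Lambda\ge N^\kappa/10,\qquad\theta\lambda\le N^3.
\end{equation}
When $\ell=2$, minimality also gives $\theta^2a^2hh^+\le2N^\kappa$.

Fix $A\subseteq P$ of size $a$, and split it into equal parts $A_1,\dots,A_\ell$. For $S\subseteq A$, let $Y_S=Z_{S,0}$, and let $I_S$ be the indicator that $S$ is a clique of $G$. Then $X_k(U)=\sum_{S\subseteq A}Y_SI_S$. Let $X'$ be the part of this sum with $|S|\le d$. We have
\begin{equation}\label{eq:trunc}
\theta\,\E[X_k(U)-X']\le\theta\lambda(ak/N)^d\le N^{-D-1}.
\end{equation}
Let $Z$ be the sum of $Y_S$ over the sets $S$ that have exactly one vertex in each part.

\begin{claim}\label{cl:typical}
With probability at least $1-2N^{-D-2}$, both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $Z_{T,j}\le N^\delta B_{T,j}$ whenever $|T|+j\le d$;
\item $Z\ge\Lambda/200$.
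\end{enumerate}
\end{claim}
\begin{proof}
By Lemma \ref{lem:moment} and Markov's inequality, each of the at most $N^{d+1}$ inequalities in (i) fails with probability at most $N^{-\delta L/2}\le N^{-2d-D}$.

Since $ak=o(N)$, we have $\E Z\ge(a/\ell)^\ell\lambda_\ell/2\ge\Lambda/54$. Let $\Delta$ be the largest number of cliques counted by $Z_{\varnothing,\ell}$ that contain one vertex $v$. For a given $v$, this number is $Z_{\{v\},\ell-1}$ if $v\in A$, and $Z_{\{v\},\ell}$ otherwise. In both cases the corresponding value of $B$ is at most $(\Lambda/a)^+$. By Lemma \ref{lem:moment}, the quantity $\bar\Delta$ in Theorem \ref{thm:janson} satisfies
\[
\bar\Delta\le k\|Z_{\varnothing,\ell}\|_2\|\Delta\|_2\le N^{3\delta}\Lambda(\Lambda/a)^+.
\]
So (ii) fails with probability at most $\exp(-N^{-4\delta}\min\{\Lambda,a\})\le\exp(-N^{\kappa/2})$.
\end{proof}

Condition on all pairs not inside $A$, and assume (i) and (ii). The numbers $Y_S$ are now fixed, and expectations below are over the pairs inside $A$. By \eqref{eq:trunc} and Claim \ref{cl:typical}, it suffices to prove that
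\begin{equation}\label{eq:goal}
|\E e^{i\theta X'}|\le N^{-D-1}.
\end{equation}
In case (T3), we first discard one more event of probability at most $N^{-D-2}$.

Expand $X'=\sum_Fc_F\prod_{f\in F}(x_f-p)$ over sets $F$ of pairs inside $A$. If $V(F)$ is the set of vertices covered by $F$, then
\[
c_F=\sum_{S\supseteq V(F),\ |S|\le d}Y_S\,p^{\binom{|S|}2-|F|}.
\]
Let $R_j$ be the part of the expansion with $|V(F)|\ge j$, where $j\ge2$. By (i), its coefficients satisfy
\begin{equation}\label{eq:coef}
0\le c_F\le N^{2\delta}(\lambda N^{-j})^+,\qquad\sum_{|V(F)|\ge j}c_F\le N^{2\delta}(a^j\lambda N^{-j})^+.
\end{equation}
Orthogonality and Theorem \ref{thm:hyper} now give
\begin{equation}\label{eq:rem}
\|R_j\|_L^2\le N^{5\delta}(\lambda N^{-j})^+(a^j\lambda N^{-j})^+.
\end{equation}
The coefficients of $\theta R_j$ sum to at most $N^4$. Hence, in both applications of Lemma \ref{lem:taylor} below, the factor in front of the last expectation is at most $3(2N^4e^{d^2})^L\le e^{\log^2N}$.

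\subsection{Case (T1): a linear main term}
Write $X'=c_\varnothing+\sum_fc_f(x_f-p)+R_3$. By \eqref{eq:a} and \eqref{eq:rem},
\[
\|\theta R_3\|_L^2\le N^{5\delta}\theta^2h^+(a^3h/N)^+\le N^{5\delta}\max\{N^{-0.02},2N^\kappa a/N\}\le N^{-\gamma/2}.
\]
By \eqref{eq:coef} we have $\theta c_f\le1$, so $\langle\theta c_f\rangle=\theta c_f$. Also $c_f\ge Y_f$, and the $Y_f$ are non-negative integers. Therefore
\[
\theta^2\sum_fc_f^2\ge\theta^2\max\{Z,Z^2/a^2\}\ge\theta^2a^2hh^+/200^2\ge N^\kappa/200^2.
\]
Lemma \ref{lem:taylor} bounds $|\E e^{i\theta X'}|$ by $N^{-\gamma L/4}+\exp(\log^2N-N^{\kappa/2})$, which proves \eqref{eq:goal}.

\subsection{Case (T2): a bilinear main term}
Put $g=\lambda N^{-3}$. Then $g\ge N^{-0.1}$ and $N^{-1.01}\le\theta g\le N^{-0.99}$, so $\theta g^+\le N^{-0.89}$. By \eqref{eq:rem},
\[
\|\theta R_4\|_L^2\le N^{5\delta}(\theta g)^2\max\{1/g,1/N\}\,a^4/N\le N^{-0.07}.
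\]
Obtain $x'$ from $x$ by resampling the coordinates in $A_1\times A_3$. By the Cauchy--Schwarz inequality,
\[
|\E e^{i\theta X'}|^2\le\E e^{i\theta(X'(x)-X'(x'))}.
\]
Suppose that $F$ covers at most three vertices and meets both $A_1\times A_2$ and $A_1\times A_3$. Then $F$ is $\{uv,uz\}$ or $\{uv,uz,vz\}$, for some $(u,v,z)\in A_1\times A_2\times A_3$. Write $c_{uvz}\ge Y_{\{u,v,z\}}$ for the coefficient of the second set; that of the first is $pc_{uvz}$. It follows that
\[
\theta(X'(x)-X'(x'))=w_0+\sum_{uv\in A_1\times A_2}w_{uv}x_{uv}+R,\qquad w_{uv}=\theta\sum_{z\in A_3}c_{uvz}x_{vz}(x_{uz}-x'_{uz}).
\]
Here $w_0$ does not depend on the coordinates in $A_1\times A_2$, and $R=\theta(R_4(x)-R_4(x'))$.

Let $V_{uv}=\theta^2\sum_zc_{uvz}^2$. By \eqref{eq:coef}, we have $|w_{uv}|\le1$ and $aV_{uv}\le N^{-0.3}$. The terms of $w_{uv}$ are independent and symmetric, so $\E w_{uv}^2\ge p^2V_{uv}$ and $\E w_{uv}^4\le3V_{uv}^2$. Each variable affects at most $a$ of the $w_{uv}$. Theorem \ref{thm:finner} and the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ give
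\[
\E\exp\Big(-\frac p{10}\sum_{uv}w_{uv}^2\Big)\le\prod_{uv}\big(\E e^{-paw_{uv}^2/10}\big)^{1/a}\le\exp\Big(-\frac{p^3}{20}\sum_{uv}V_{uv}\Big).
\]
By (ii), $\sum_{uv}V_{uv}\ge\theta^2Z^2/a^3\ge N^{0.08}/200^2$. Lemma \ref{lem:taylor} now yields
\[
|\E e^{i\theta X'}|^2\le(2N^{-0.035})^L+\exp(\log^2N-N^{0.07}),
\]
which proves \eqref{eq:goal}.

\subsection{Case (T3): pairs in a unique clique}
Here $\Lambda=a^2h\le N^{0.03}$ and $a\ge N^{1/4}$. So (i) gives $\Delta\le N^\delta$, where $\Delta$ is as in the proof of Claim \ref{cl:typical}.

A \emph{collision} is a pair of distinct $k$-cliques of $G^A$ whose intersections with $A$ are equal and have size two. By Claim \ref{cl:ext}, the unconditional expected number of collisions is at most $a^2\lambda_2\Sigma\le N^{-1/5}$. Vertex-disjoint collisions occur independently. So the probability that there are $5(D+2)$ vertex-disjoint ones is at most $N^{-D-2}$, and we discard this event.

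Some set of at most $10k(D+2)$ vertices now meets every collision. Hence at most $10k(D+2)\Delta\le N^{2\delta}$ pairs $f\subseteq A$ have $Y_f\ge2$, and each of them has $Y_f\le\Delta$. By (ii), at least $\Lambda/200-N^{3\delta}$ pairs have $Y_f=1$.

From these pairs, remove those contained in a set $S$ with $3\le|S|\le d$ and $Y_S>0$. By (i), we remove at most $N^{2\delta}(\Lambda a/N)^+$ pairs. By \eqref{eq:a}, the remaining set $\cE$ has size at least $\Lambda/300$. Moreover, $X'-\sum_{f\in\cE}x_f$ does not depend on the coordinates in $\cE$. So \eqref{eq:bern} gives
\[
|\E e^{i\theta X'}|\le\exp(-p\theta^2\Lambda/3000)\le\exp(-N^{\kappa/2}).
\]
This proves \eqref{eq:goal} and completes the proof of Lemma \ref{lem:terminal}.\qed

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

\subsection{The descent}
Let $C_1$ be sufficiently large in terms of $\gamma$. The condition $N\ge p^{-C_1}$ then implies that $N$ is large and that $Q^{C_0}\le N$.

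\begin{lemma}\label{lem:descend}
Let $(U,P,k)$ be admissible and not terminal, with $N\ge p^{-C_1}$, and let $(U',P')$ be as in \eqref{eq:step}. With probability at least $1-e^{-N^{2/5}}$, the triple $(U',P',k-1)$ is admissible, and its parameters satisfy $N'=(1\pm N^{-1/5})Np$ and $\lambda'\le\lambda N^{-3/4}$.
\end{lemma}
\begin{proof}
By the Chernoff bound, with the stated probability $N'=(1\pm N^{-1/5})Np$ and $|P'|\ge Np/3$. Since $3\le k\le4\log N$, we then have
\begin{equation}\label{eq:ratio}
\lambda(N',k-1)=(1+o(1))\frac kN\lambda(N,k),
\end{equation}
as $N\to\infty$. Thus $\lambda/N\le\lambda'\le\lambda N^{-3/4}$, and so
\[
\theta^2\lambda'(h')^+\ge\max\{\theta^2hN,\theta^2h^2\}.
\]
As (T1) fails, $\theta h^+>N^{-0.01}$. There are three cases.
\begin{itemize}
\item If $h\ge N^{0.9}$, then $\theta^2h^2>N^{0.02}$, because (T2) fails.
\item If $1\le h<N^{0.9}$, then $\theta^2hN=(\theta h)^2N/h\ge N^{0.08}$.
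\item If $h<1$, then $h>N^{-1/2}$, because (T3) fails, and so $\theta^2hN\ge N^{0.48}$.
\end{itemize}
In each case $\theta^2\lambda'(h')^+\ge N^{2\gamma}\ge(N')^{2\gamma}$.
\end{proof}

The next bound is weak, but it does not deteriorate with the length of the descent.

\begin{lemma}\label{lem:weak}
Every admissible triple with $N\ge p^{-C_1+2}$ satisfies $\beta_k(U,P)\le1-p^{21C_1^2}$.
\end{lemma}
\begin{proof}
Put $\eta_0=p^{20C_1^2}$ and $y=N^{-1/5}$. We prove by induction on $N$ that
\[
1-\beta_k(U,P)\ge\eta_0(1/2+20y).
\]

Suppose first that $N<p^{-C_1}$. Then $k\le3C_1$ by Claim \ref{cl:ext}(a), and $\theta^2\ge\lambda^{-2}\ge N^{-2k}\ge p^{6C_1^2}$. Fix a $k$-set $H\subseteq P$, and condition on all pairs not inside $H$. Now $X_k(U)$ is a multilinear polynomial in $\binom k2$ variables, and its top coefficient is $1$. Let $F$ be $e^{i\theta X_k(U)}$, multiplied by a constant of modulus one so that $\E F\ge0$. Then
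\[
1-\E F=\tfrac12\E|F-1|^2\ge\tfrac12p^{\binom k2}\max|F-1|^2.
\]
The alternating product of the values of $F$ over the cube is $e^{\pm i\theta}$. Hence $2^{\binom k2}\max|F-1|\ge|e^{i\theta}-1|\ge2\theta/\pi$, and
\[
1-\beta_k(U,P)\ge p^{3\binom k2+3}\theta^2\ge2\eta_0.
\]

Now let $N\ge p^{-C_1}$. If the triple is terminal, apply Lemma \ref{lem:terminal} with $D=1$. Otherwise, Lemma \ref{lem:descend} gives an admissible triple with $p^{-C_1+2}\le N'\le0.6N$, so that $(N')^{-1/5}\ge1.1y$. Since $C_1\le\log_2N$, we have $\eta_0\ge e^{-30\log^2N}$, and thus $2e^{-N^{2/5}}\le y\eta_0$. By \eqref{eq:step} and the induction hypothesis,
\[
1-\beta_k(U,P)\ge(1-y)\eta_0(1/2+22y)-y\eta_0\ge\eta_0(1/2+20y).\qedhere
\]
\end{proof}

We now prove Lemma \ref{lem:key}. Assume that $K\ge1$, and take $\gamma=\min\{\gamma_0/2,1/200\}$. Put
\[
\theta=t/\sigma_r\qquad\text{and}\qquad\tau=\theta\big(\mu_r(\mu_r/n^2)^+\big)^{1/2}.
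\]
By Lemma \ref{lem:low}, $n^{-\gamma}t\le\tau\le n^\gamma t$ if $c$ is small. In particular $\tau\ge n^\gamma$, so the triple $([n],[n],r)$ is admissible.

Let $b$ be the least integer with $b\ge400C_1^2$ and $p^{-b}\ge(\log n)^{48}$. For small $c$ and large $n$, we have $p^{-b}\le n^{\gamma/20}$.

\subsection{Low frequencies: $\tau<n^{b+1}$}
Here $t\le n^{b+2}$ and $\theta\mu_r\le\tau n\le n^{b+2}$. Starting from $([n],[n],r)$, apply Lemma \ref{lem:descend} until a terminal triple is reached. During the first $2b+4$ steps we have $N\ge np^{5b}\ge n^{0.99}$, and each step divides $\lambda$ by at least $\sqrt n$. A triple with $\theta\lambda\le N$ satisfies (T1) or (T3). Hence the process stops within $2b+4$ steps.

Let $D=\lceil3K(b+2)\rceil$. We check that $Q^{C_0D^6}\le N$ throughout. If $b=\lceil400C_1^2\rceil$, then $D$ is a constant, and it suffices to take $c$ small. Otherwise $p^{-(b-1)}<(\log n)^{48}$, so $D=O(\log\log n)$ and $Q\le(\log n)^{49}$.

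By \eqref{eq:step} and Lemma \ref{lem:terminal},
\[
|\E e^{i\theta X_r}|\le2^{2b+4}\big(n^{-0.99D}+3e^{-n^{1/3}}\big)\le n^{-K(b+2)}\le t^{-K}.
\]

\subsection{High frequencies: $\tau\ge n^{b+1}$}
Since $\tau\le\pi n^{r-1}$, we have $r\ge b+2$. Let $N=|U|=(1\pm n^{-1/10})np^b$ and $|P|\ge np^{3b}$. Then $|P|\ge N^{1-\gamma/4}$. As $r\le4\log n$, we also have
\begin{equation}\label{eq:leaf}
\lambda(N,r-b)=(1+o(1))\frac{r!}{(r-b)!}\,p^{-\binom b2}\,n^{-b}\lambda(n,r).
\end{equation}
So the triple $(U,P,r-b)$ has $\lambda\ge\mu_rn^{-b}/2$, and $\theta^2\lambda h^+\ge\tau^2n^{-2b}/4\ge n^2/4$. It is therefore admissible.

By Lemma \ref{lem:weak}, we may apply Lemma \ref{lem:branch} with $\eta=p^{21C_1^2}$. Our choice of $b$ gives $\eta z\ge p^{-b/16}\ge\log^3n$, and so
\[
|\E e^{i\theta X_r}|\le\exp(-\tfrac12\log^3n).
\]
This is at most $t^{-K}$, because $t\le\pi\sigma_r\le\exp(5\log^2n)$. The proof of Lemma \ref{lem:key} is complete.\qed

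\section{Proof of Theorem \ref{thm:total}}\label{sec:total}
Let $p=1/2$ and $X(U)=\sum_{k\ge0}X_k(U)$. We repeat Sections \ref{sec:dec}--\ref{sec:key} with $X(U)$ in place of both $X_k(U)$ and $X_{k-1}(U)$, and with $\lambda=\sum_k\lambda(N,k)$. The variables $Z_{T,j}$ and $Y_S$ now count cliques of all orders, and the conditions on $k$ are dropped from Definition \ref{def:adm}. For large $N$,
\begin{equation}\label{eq:tail}
N^{(\log N)/2}\le\lambda\le N^{\log N},\qquad\text{and}\qquad\lambda(N,k)\le2^{-k^2/8}\quad\text{for }k>4\log N.
\end{equation}
In particular, only cases (T1) and (T2) arise, and the Poisson case of Section \ref{sec:derive} is not needed. Section \ref{sec:dec} uses the order $k$ only through \eqref{eq:identity}, which holds for $X$. The other places where it enters are as follows.

\emph{Lemma \ref{lem:moment}.} This is used only with $L^6\le\log N$. Sum over the orders by the triangle inequality. The at most $4\log N$ orders $k\ge3$ with $\lambda(N,k)\ge1$ are covered by the lemma, and the orders $k\le2$ contribute at most $N^2$. For the remaining orders, \eqref{eq:onestep} still holds, and $\lambda_s\le e^{2k}$ by Claim \ref{cl:ext}. The first clique contributes at most $N^L2^{L^2}\lambda(N,k)$, and each later one at most $N^L(e^3L)^k$. So the $L$-norm for order $k$ is at most $(2N)^L(e^3L)^k\lambda(N,k)^{1/L}$. By \eqref{eq:tail}, these bounds sum to $N^{O(L)}\le\lambda N^{-L}$. Hence the lemma holds with a larger constant $C$.

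\emph{Lemma \ref{lem:low}.} In the upper bounds, replace $r$ by the clique number $\omega$ of $G$. By \eqref{eq:tail}, $\|\omega\|_L=O(\log n)$ for each fixed $L$, so H\"older's inequality gives the same estimates. The lower bound on the variance is the same projection onto the variables $x_f$.

\emph{Lemma \ref{lem:terminal}.} By \eqref{eq:tail}, the estimate \eqref{eq:trunc} holds with $2\lambda(4a\log N/N)^d$ in place of $\lambda(ak/N)^d$. For Claim \ref{cl:typical}(ii), keep only the order $k$ that maximises $\lambda(N,k)$. It has $\lambda(N,k)\ge\lambda/(5\log N)$, so the same proof gives $Z\ge\Lambda/(1000\log N)$. The logarithmic loss is absorbed by the powers of $N$ in cases (T1) and (T2).

\emph{Lemma \ref{lem:descend} and the high frequencies.} Sum \eqref{eq:ratio} over $3\le k\le4\log N$, and \eqref{eq:leaf} over $b+2\le r\le4\log n$. The other orders are negligible by \eqref{eq:tail}. This gives $\lambda/N\le\lambda'\le\lambda N^{-3/4}$ and $\lambda\ge n^{-b}\,\E X/2$, respectively, which are the only consequences used. The bound $t\le\exp(5\log^2n)$ follows from \eqref{eq:tail} and Lemma \ref{lem:low}.

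\emph{The base case of Lemma \ref{lem:weak}.} Take $H\subseteq P$ of size $k=\lceil2\log_2N\rceil\le3C_1$. We still have $\theta^2\ge\lambda^{-2}\ge N^{-2k}$. With probability at least $1/2$, the set $H$ has no common neighbour in $U\setminus H$, and then the top coefficient is again $1$. The same calculation gives $1-\beta\ge\eta_0$, which suffices.

Thus Lemmas \ref{lem:key} and \ref{lem:low} hold for $X$. Fourier inversion, as in Section \ref{sec:derive}, gives $\Err(X)=O(n^{-1+\eps})$.\qed

\end{document}
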